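# The rate of convergence to stationarity of the M/G/n queue in the Halfin–Whitt regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamarnik and Goldberg proved that the spectral gap of the M/M/n queue converges in the Halfin–Whitt regime and that its limit has a phase transition. We prove this for the rate of convergence to stationarity under every service distribution with a bounded hazard rate and an exponential moment. The limit is a persistence exponent of a Gaussian-driven process. For small spare capacity we find the rate exactly at finite $n$. We also bound the distance to stationarity uniformly in $n$, at every exponent below the limiting rate.

## 1. Introduction

Consider the first-come-first-served (FCFS) queue with $n$ servers, Poisson arrivals of rate $\lambda=n-B\sqrt n$, where $B>0$, and i.i.d. service times of mean one.

### Previous results

For exponential service, van Doorn [6] showed that the spectral gap equals $(\sqrt n-\sqrt\lambda)^2$ above a critical load. Gamarnik and Goldberg [7] proved that the gap converges as $n\to\infty$. The limit is $B^2/4$ for $B\le B^*\approx1.85772$, and is a smaller number, given by parabolic cylinder functions, for $B>B^*$. For $B<B^*$ they also gave bounds that are uniform in $n$. They posed uniform bounds for non-Markovian service times as an open challenge, and asked for the phase transition in related models.

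Van Leeuwaarden and Knessl [11] treated the limiting diffusion and its Erlang-A analogue. Nguyen, Varma and Maguluri [12] gave non-asymptotic chi-square bounds for M/M/n. Uniform exponential ergodicity, without the exact rate, is known for Markovian multiclass queues [2] and for phase-type service with abandonment [8]. Ergodicity of the finite-dimensional limit diffusions is studied in [3, 5]. For general service times, Reed [15] found the process limit, and Aghajani and Ramanan [1] proved convergence of the stationary laws. To my knowledge, neither the limiting rate nor a uniform exponential bound was known for general service times.

### The new result

Let the service time $S$ have law $G$, density $g$ and tail $\bar G$. Put $M(\theta)=\mathbb Ee^{\theta S}$ and $m_2=\mathbb ES^2$. We assume

$$g\le h\bar G\ \text{ for some }h<\infty,\qquad \alpha:=\sup\{\theta:M(\theta)<\infty\}>0. \tag{A}$$

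Then $\alpha\le h$. All phase-type laws, and all gamma laws of shape at least one, satisfy (A). Let $S_e$ have density $\bar G$ and tail $\bar G_e$.

For $0\le j\le n$, let $N_j(t)$ be the number in system when initially there are $j$ customers, with independent residual service times distributed as $S_e$. Let $N(\infty)$ have the stationary law, and let $d_W$ be the Wasserstein-1 distance. Define

$$d_n(t)=d_W(N_0(t),N(\infty))=\mathbb EN(\infty)-\mathbb EN_0(t),\qquad \gamma_n(B)=\liminf_{t\to\infty}-\tfrac1t\log d_n(t).$$

Also put $\psi(\theta)=n\theta-\lambda(M(\theta)-1)$ and $\eta_n(B)=\sup_\theta\psi(\theta)$. Taylor expansion gives $\eta_n(B)\to B^2/(2m_2)$.

To describe the limit, let $\mathcal B$ be white noise on $\mathbb R\times\mathbb R_+$ with intensity $ds\,G(dx)$. Set $\Xi(t)=\mathcal B\{(s,x):s\le t<s+x\}$, a stationary Gaussian process with covariance $\bar G_e(|t-t'|)$. For $B\in\mathbb R$ and $R\ge0$, let $X_B^R$ solve Reed's equation

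$$X_B^R(t)=\Xi(t)-B+\int_{-R}^tg(t-v)X_B^R(v)^+\,dv .$$

It increases with $R$ to a stationary process $X_B$, possibly infinite. Let $T_k=S_1+\dots+S_k$ be an independent $G$-renewal process. Let $\tau_B$ be the first $T_k$, $k\ge1$, with $X_B(T_k)\le0$, and put

$$\chi(B)=\liminf_{t\to\infty}-\tfrac1t\log\mathbb P(\tau_B>t).$$

**Theorem.** Assume (A).

**(a) Limit.** For every $B>0$, $\lim_n\gamma_n(B)=\chi(B)\in(0,\alpha]$.

**(b) Phase transition.** The function $B^2/(2m_2)-\chi(B)$ is convex. There is $B_G^*\in(0,\sqrt{2\alpha m_2}\,]$ such that
$$\chi(B)=\frac{B^2}{2m_2}\quad(0<B\le B_G^*),\qquad \chi(B)<\frac{B^2}{2m_2}\quad(B>B_G^*).$$

**(c) Exact rate.** There are $B_0>0$ and $n_0$, depending only on $G$, such that $\gamma_n(B)=\eta_n(B)$ for all $n\ge n_0$ and $0<B\le B_0$.

**(d) Uniform bound.** For every $B>0$ and $\mu<\chi(B)$ there are $C,n_1$ such that
$$d_W(N_j(t),N(\infty))\le C(\sqrt n+n-j)\,e^{-\mu t}\qquad(n\ge n_1,\ 0\le j\le n,\ t\ge0).$$

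For $j=n-O(\sqrt n)$, part (d) bounds the diffusion-scaled distance independently of $n$. By (a), it fails for $\mu>\chi(B)$. Thus both questions of [7] mentioned above are answered under (A).

For exponential service, $\gamma_n$ is the spectral gap. Indeed $d_n(t)\ge\mathbb P(N_0(t)=0)-\mathbb P(N(\infty)=0)$, which decays at exactly that rate, and $L^2$ contraction gives the converse. So (a) and (b) extend the main theorem of [7], which evaluates $\chi$ and $B_G^*$ in that case. For general $G$ we claim no closed form for $B_G^*$, nor that $B_0=B_G^*$.

### Method and conventions

Extra work given to one server persists until that server first idles. We therefore study the busy period of a tagged server. Differentiating along a synchronous coupling is a familiar idea; see, for example, [14]. The equations of Section 3 are in the spirit of [9, 15]. Supermultiplicativity and convexity are used as in the theories of Gaussian persistence and pinning.

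We use the Harris inequality for Poisson processes and the Mecke formula [10]. We also use Pitt's theorem [13] that Gaussian variables with nonnegative covariances are associated.

By the exponential key renewal theorem [4, Theorem VII.2.10], the renewal density $\varrho=\sum_{k\ge1}g^{*k}$ satisfies
$$|\varrho(x)-1|\le Ce^{-\kappa x}\tag{1}$$
for some $\kappa>0$. Fix such a $\kappa\le1$ with $10\kappa<\alpha$.

The *intensity bound* is the following consequence of (A). If only the ages of services are observed, the completions of one server after its initial job have stochastic intensity at most $h$.

Constants $C$ never depend on $t$, and depend on $n$ only when written $C_n$.

## 2. The tagged server

Let $\xi$ be a finite multiset of departure times of initial customers. A later customer $c$, with arrival time $a_c$ and service time $S_c$, starts service at
$$b_c=\max\{a_c,\ \text{the $n$th largest departure time of earlier customers}\},\tag{2}$$
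where a missing value counts as zero. We allow $|\xi|>n$; later customers then see only the $n$ largest points. Write $N^\xi(t)$ for the number in system, and $\xi+r$ for $\xi$ with a point added at $r$. By (2), adding customers or delaying departures can only delay other departures.

Now give a tagged server the residual time $v$, and give the other servers the $n-1$ largest points of $\xi$. Let $T_0=v<T_1<\cdots$ be the tagged server's completion times if it never idles. Let $\tau=\tau(\xi,v)$ be the first $T_k$ at which nobody is waiting, and put $p(\xi,v,t)=\mathbb P(\tau>t)$.

**Lemma 1.** For $0\le r\le r'$,
$$\mathbb E[N^{\xi+r'}(t)-N^{\xi+r}(t)]\le 1_{\{r\le t<r'\}}+h\int_r^{r'}p(\xi,v,t)\,dv,\tag{3}$$
$$\int_0^\infty e^{\mu t}\,\mathbb E[N^{\{r\}}(t)-N^\emptyset(t)]\,dt=\int_0^r\mathbb E\sum_{k\ge0}e^{\mu T_k}1_{\{T_k\le\tau(\emptyset,v)\}}\,dv.\tag{4}$$

*Proof.* Fix the input and start from $\xi+v$. By (2), each departure time $D_c(v)$ is continuous and piecewise linear, with slopes 0 and 1. If $v$ is not among the $n$ largest points, only the added customer has slope 1. Otherwise, away from breakpoints, slope 1 passes from a departing customer to the waiting customer who replaces it. So it belongs exactly to the customers of the tagged server's first busy period.

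For $\phi\ge0$,
$$\int\phi(t)\,[N^{\xi+r'}(t)-N^{\xi+r}(t)]\,dt=\int_r^{r'}\sum_c\phi(D_c(v))D_c'(v)\,dv .$$
This gives (4). With the intensity bound it gives (3) for almost every $t$. Right-continuity and Fatou's lemma extend (3) to all $t$. ∎

Let $N'$ be the number in an $(n-1)$-server queue with arrival rate $\lambda$, started from the $n-1$ largest points of $\xi$ and independent of $T=(T_k)$. Let $N'_\Gamma$ be the same queue with arrivals suppressed during a set $\Gamma$.

**Lemma 2.**

(i) $p(\xi,v,t)\le\bar p(\xi,v,t):=\mathbb P(N'(T_k)\ge n-1\text{ for all }T_k\le t)$, and $\bar p$ is increasing in $\xi$.

(ii) Suppose the intervals $(T_k-L/\lambda,T_k]$, $k\le j$, are disjoint subsets of $(0,\infty)$, with union $\Gamma$. Then
$$\mathbb P(\tau>T_j\mid T)\ge(1-e^{-L})^{j+1}\,\mathbb P(N'_\Gamma(T_k)\ge n-1\text{ for all }k\le j\mid T).$$

*Proof.* The service times of waiting customers are i.i.d. and independent of the past. So the law of $\tau$ is unchanged if the tagged server uses its own service times and always removes the *last* waiting customer. Until $\tau$, the other servers then form an FCFS queue fed by the customers not removed.

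If $\tau>T_k$, all of these servers are busy at $T_k$. Monotonicity gives (i).

For (ii), suppose each interval contains an arrival and $N'_\Gamma(T_k)\ge n-1$ for all $k\le j$. These two events are independent given $T$. Inductively, all customers removed before $T_k$ arrived in $\Gamma$. By monotonicity, the last arrival before $T_k$ then has at least $n-1$ predecessors present at $T_k$ in the $(n-1)$-server queue. It is therefore still waiting, and it is the one removed. ∎

## 3. Equations and noise estimates

A state $\mathbf x=(q;r_1,\dots,r_n)$ lists the number waiting and the residual service times. It is Markov for the filtration $\mathcal F_t$ in which service times are revealed when service starts. Let $A$ count arrivals, let $Q$ be the number waiting, and let $X=(N-n)/\sqrt n$. Define the profile
$$F_{\mathbf x}(u)=n^{-1/2}\big(\#\{i:r_i>u\}+q\bar G(u)-\lambda\bar G_e(u)\big).$$
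For a function $f(s,x)$, put $\bar f(s)=\mathbb Ef(s,S)$ and
$$\mathcal N(f)=n^{-1/2}\Big(\sum_{b_c>0}\big[f(b_c,S_c)-\bar f(b_c)\big]+\int_0^\infty\bar f(s)\,(dA(s)-\lambda\,ds)\Big).$$
Set
$$\Xi_n(t,u)=\mathcal N(1_{\{s\le t,\ s+x>t+u\}}),\qquad P_t(u)=F_{\mathbf x(0)}(t+u)+\Xi_n(t,u),\qquad Y(t)=P_t(0)-B.$$

The number of service starts in $(0,t]$ is $A(t)-Q(t)+q$. Integrating $\bar G(t+u-\cdot)$ against this count, and integrating the $Q$ term by parts, gives
$$F_{\mathbf x(t)}(u)=P_t(u)+\int_0^tX^+(v)\,g(t+u-v)\,dv.\tag{5}$$
At $u=0$ this reads $X=Y+g*X^+$.

Hence $X^-\le Y^-$. The function $\zeta:=Y+X^-=X^+-g*X^+$ therefore satisfies $|\zeta|\le|Y|$. Put
$$W(t)=\int_0^t\zeta=(\bar G*X^+)(t)\ge0 .$$
From (5) and (A),
$$0\le F_{\mathbf x(t)}-P_t\le hW(t),\qquad\int_0^\infty(F_{\mathbf x(t)}-P_t)\,du=W(t).\tag{6}$$
Since $X^+=\zeta+\varrho*\zeta$, (1) gives
$$|X^+(t)-W(t)|\le|Y(t)|+C\int_0^te^{-\kappa(t-v)}|Y(v)|\,dv.\tag{7}$$

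Let $\Phi[y]$ denote the solution of $x=y+g*x^+$ on $[0,\infty)$. As $g$ is bounded, Picard iteration and Gronwall's inequality give existence, uniqueness, and comparison with sub- and supersolutions. They also show that $y\mapsto\Phi[y]-y$ is Lipschitz from $L^1[0,\ell]$ to $L^\infty[0,\ell]$. By comparison, for any function $e\ge0$,
$$\Phi[y]+e\le\Phi[y+e]\le\Phi[y+g*e]+e.\tag{8}$$

For $\theta=c/\sqrt n<\alpha$, let $\mathbb P^c$ be the law of the queue with arrival rate $\lambda M(\theta)$ and service density $e^{\theta x}g(x)/M(\theta)$. The definitions above, including the centring of $\mathcal N$, are kept unchanged under $\mathbb P^c$.

**Lemma 3.** Let $\lambda\le n$ and $|c|\le1$. Suppose $|f(s,x)|\le\beta(1+x)$ and $f$ vanishes for large $s$. Put $v_i^2=\sup_{i<s\le i+1}\mathbb E[f(s,S)^2e^{\kappa S}]$. For $n\ge n(\beta)$ and every initial state,
$$\log\mathbb E^ce^{\mathcal N(f)}\le C\sum_i(v_i+v_i^2),$$
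where $C$ depends only on $G$.

*Proof.* A service start at $s\in(i,i+1]$ contributes $y=2(f(s,S)-\bar f(s))/\sqrt n$ to $2\mathcal N(f)$. For $n\ge n(\beta)$, under the tilted service law, $y$ has mean at most $Cv_i/n$ and $y^2e^{|y|}$ has mean at most $Cv_i^2/n$. So its log moment generating function is at most $C(v_i+v_i^2)/n$. Similarly, the arrivals in $(i,i+1]$ contribute at most $C(v_i+v_i^2)$.

Let $E_i$ be the number of starts in $(i,i+1]$, and let $y_i=C(v_i+v_i^2)$. The exponential supermartingale shows that $\exp(2\mathcal N(f)-\sum y_i(1+E_i/n))$ has mean at most one. By Cauchy–Schwarz,
$$\big(\mathbb E^ce^{\mathcal N(f)}\big)^2\le\mathbb E^c\exp\sum y_i(1+E_i/n).$$
At most $n$ of the services started in $(i,i+1]$ are longer than 1, and $\bar G(1)>0$. So, given $\mathcal F_i$, $E_i$ is dominated by a sum of $n+1$ independent geometric variables of bounded mean. Successive conditioning finishes the proof. ∎

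Let $\Pi$ be the residual times at time 0 of an infinite-server queue fed by the input on $(-\infty,0]$. It is a Poisson process of intensity $\lambda\bar G(r)\,dr$. For starts determined by $\Pi$, we extend $\mathcal N(f)$ to $s\le0$ by taking $b_c=a_c$ there; $\Xi_n$ still uses only $s>0$. By Campbell's formula, Lemma 3 with $c=0$ remains true for this extension.

Write $\Xi=\Xi^{\rm old}+\Xi^{\rm new}$ for the contributions of $s\le0$ and $s>0$.

**Lemma 4.** Suppose $(n-\lambda)/\sqrt n$ and $q/\sqrt n+\|F_{\mathbf x(0)}\|_{L^1[0,\ell]}$ stay bounded. Then $\Xi_n(\cdot,0)$ converges in law to $\Xi^{\rm new}$ in $L^1[0,\ell]$, jointly with its values at finitely many fixed times in $(0,\ell)$. The same holds if arrivals are suppressed on a deterministic set of measure $O(1/n)$.

*Proof.* Suppression changes the centring by $O(n^{-1/2})$. The expected number of starts by time $\ell$ is $O(n)$. So the martingale isometry and $g\le h$ give
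$$\mathbb E(\Xi_n(t,0)-\Xi_n(t',0))^2\le C|t-t'|+O(1/n).$$
Hence $\mathbb E\|X\|_{L^1[0,\ell]}=O(1)$. The number of starts by time $t$, divided by $n$, therefore tends to $t$ in $L^1[0,\ell]$, in probability. By monotonicity it does so at each $t<\ell$.

A linear combination $\mathcal N(f)$ of values of $\Xi_n(\cdot,0)$ is thus the terminal value of a martingale with jumps $O(n^{-1/2})$ and quadratic variation tending to $\int_0^\infty\mathbb Ef(s,S)^2ds$. The martingale central limit theorem gives finite-dimensional convergence. The increment bound allows approximation by step functions in $L^1$. ∎

## 4. The Gaussian exponent

In this section $T_0=0$. The values of $X_B^R$ and $X_B$ are limits of increasing functions of finitely many values of $\Xi$, so they are associated. Define $\tau_B^R$ and $\chi^R$ from $X_B^R$. Clearly $\chi$ is nondecreasing. Since $\tau_B\ge\tau_B^R\ge S_1$, we have $0\le\chi\le\chi^R\le\alpha$.

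Put $a_k^R(\mu)=\mathbb E[e^{\mu T_k};\tau_B^R>T_k]$, and define $a_k(\mu)$ likewise from $\tau_B$.

**Lemma 5.**

(i) If $\chi(B)<\mu<\alpha$, then $a_k^R(\mu)>1$ for some $k,R$.

(ii) The function $B^2/(2m_2)-\chi(B)$ is convex on $\mathbb R$, hence continuous. It is nonnegative for $B>0$.

*Proof.* (i) For $0<\mu<\alpha$, telescoping gives
$$\mathbb Ee^{\mu\tau_B}=1+(M(\mu)-1)\sum_{k\ge0}a_k(\mu),$$
and the same holds with superscript $R$. Thus $\sum a_k(\mu_1)=\infty$ for $\mu_1\in(\chi(B),\mu)$. If $a_k(\mu)\le1$ for all $k$, then
$$a_k(\mu_1)\le e^{-(\mu-\mu_1)\delta k}+e^{\mu_1\delta k}\,\mathbb P(T_k\le\delta k).$$
This is summable for small $\delta$, a contradiction. So $a_k(\mu)>1$ for some $k$, and $a_k^R\uparrow a_k$ proves (i).

(ii) Given $T$, association, comparison and stationarity yield $a_{j+k}^R\ge a_j^Ra_k^R$. So $a_k^R(\mu)>1$ forces $\chi^R(B)\le\mu$. By (i), $\chi=\inf_R\chi^R$.

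Let $Z_t=\int x\,1_{\{s\le t,\ s+x>-R\}}\,d\mathcal B$. Its variance is $m_2(t+R)+\mathbb ES^3$. Its covariance with $\Xi(v)$ is $m_2$ for $-R\le v\le t$. The Cameron–Martin formula gives
$$\mathbb P(\tau_B^R>t)=e^{-(B-B')^2\operatorname{Var}Z_t/(2m_2^2)}\;\mathbb E\big[e^{-(B-B')Z_t/m_2};\ \tau_{B'}^R>t\big].\tag{9}$$
With $B'=0$, this exhibits $B^2/(2m_2)-\chi^R(B)$ as a limsup of convex functions. Taking the supremum over $R$ proves convexity.

For nonnegativity take $R=0$ and $B'=-\delta<0$. With $y=\Xi+\delta$, comparison gives $X^0_{-\delta}\ge y+\varrho*y$. At time $t$ the right side is Gaussian, with mean at least $\delta t$ and variance at most $C(1+t)$. Since $T_k/k\to1$, association gives
$$\mathbb P(\tau^0_{-\delta}=\infty\mid T)\ge\prod_k\mathbb P(X^0_{-\delta}(T_k)>0\mid T)>0 .$$
As $Z_t/t\to0$ in probability, (9) yields $\chi(B)\le(B+\delta)^2/(2m_2)$. Let $\delta\downarrow0$. ∎

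**Lemma 6.** Let $0<\mu<\chi(B)$. There is $\delta>0$ with the following property. Let $\|F\|_{L^2(0,\infty)}\le K$ and $r\ge0$, and let $\tau'$ be the first $T_k$, $k\ge1$, with $\Phi[F+\Xi^{\rm new}-B](r+T_k)\le-\delta$. Then $\mathbb Ee^{\mu\tau'}\le C_K$, uniformly in $F$ and $r$.

*Proof.* Choose $\delta>0$ and $p>1$ with $\chi(B-2\delta)>p^2\mu$.

The process $\Xi^{\rm old}(u)$ is a Brownian motion evaluated at time $\bar G_e(u)$. So for some $C$, the event $\{\Xi^{\rm old}\ge-C\bar G_e^{1/4}\text{ everywhere}\}$ has probability at least $1/2$. It is independent of $\tau'$. Put $e=|F|+C\bar G_e^{1/4}$, so that $\|e\|_2\le C_K$. On that event, (8) and (A) give
$$\Phi[F+\Xi^{\rm new}-B]\le e+\Phi[\Xi-B+h\,\bar G*e].$$

Adding $h\,\bar G*e$ to $\Xi$ is a Cameron–Martin shift of $\mathcal B$ of norm $h\|e\|_2$. Remove it by Hölder's inequality, and use $\Phi[\Xi-B]+2\delta\le X_{B-2\delta}$. With $E=\{e>\delta\}$, this gives
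$$\mathbb P(\tau'>t)\le C_K\,\mathbb P\big(X_{B-2\delta}(r+T_k)>0\text{ whenever }k\ge1,\ T_k\le t,\ r+T_k\notin E\big)^{1/p}.$$

Let $J$ be the number of $k\ge1$ with $r+T_k\in E$. Given $T$, association shows that restoring the omitted constraints multiplies the probability by at least $\mathbb P(\Xi(0)>B)^J$. The intensity bound gives $\mathbb Ez^J\le e^{(z-1)h|E|}$ for $z\ge1$, and $|E|\le C_K$. A second use of Hölder's inequality, with stationarity, gives
$$\mathbb P(\tau'>t)\le C_K\,\mathbb P(\tau_{B-2\delta}>t)^{1/p^2}.\qquad∎$$

## 5. A survival bound uniform in $n$

**Proposition 7.** Let $\lambda=n-B_n\sqrt n$ with $B_n\to B>0$, and let $0<\mu<\chi(B)$. Start the queue from the $n$ largest points of $\Pi$. Let $\bar\tau$ be the first epoch of an independent stationary $G$-renewal process at which $X<0$. Then $\mathbb P(\bar\tau>t)\le Ce^{-\mu t}$ for all $t$ and all large $n$.

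*Proof.* We divide time into stretches of two kinds. Those of the first kind have bounded length and start from a controlled state, so the Gaussian limit applies. Those of the second kind contain almost no idleness, so an exponential martingale applies.

Fix $\mu'\in(\mu,\chi(B))$ and put $b=B/m_2$. Take $\varepsilon\in(0,1)$ with $(2+2b)\varepsilon<\mu'-\mu$, and put $\beta=4(\mu+1)/\varepsilon$. We shall choose $K$, then an integer $\ell$, and then take $n$ large. The constants $C_\beta$ and $C_K$ do not depend on $\ell$. We may assume $t$ is an integer.

**Step 1: exponential moments.** For integers $j\ge1$ let
$$\Theta_j=|Y(j)|+\|Y\|_{L^2[j-1,j]}+\|P_j\|_{L^2[0,\ell]}.$$
We claim that for $n\ge n(\beta,\ell)$ and every finite set $\mathcal J$,
$$\mathbb E\exp\Big(\beta\sum_{j\in\mathcal J}\Theta_j\Big)\le C_\beta^{|\mathcal J|}.\tag{10}$$

Put $\Xi_n^{\rm old}(u)=\mathcal N(1_{\{s\le0,\ s+x>u\}})$. Since $\lambda\le n$, we have $F_{\mathbf x(0)}\le\Xi_n^{\rm old}$ and $|F_{\mathbf x(0)}|\le|\Xi_n^{\rm old}|$. So $\Theta_j$ is at most $2B_n$ plus six terms of the form $\|\mathcal N(f_{j,z})\|_{L^2(\pi(dz))}$, where $\pi$ is a probability measure and
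$$|f_{j,z}(s,x)|\le Ce^{\kappa(x\wedge\ell)}1_{\{s\le j<s+x+1\}} .$$
For the terms coming from $P_j$, take $\pi(du)=2\kappa e^{-2\kappa u}du$.

By Hölder's inequality it suffices to treat one type of term, with $6\beta$ in place of $\beta$. Convexity of $v\mapsto\cosh\sqrt v$ gives $e^{\|y\|_{L^2(\pi)}}\le2\int\cosh y\,d\pi$. It therefore suffices to bound $\mathbb Ee^{\mathcal N(f)}$ for $f=6\beta\sum_{j\in\mathcal J}\pm f_{j,z_j}$. For this $f$, Lemma 3 applies with $v_i\le C\beta e^{-\kappa d_i}$, where $d_i=\min\{j-i:j\in\mathcal J,\ j>i\}$. Summing over $i$ proves (10).

**Step 2: low times.** Call $j\ge1$ *low* if $W(j)+\Theta_j\le K$. This event belongs to $\mathcal F_j$. By (6) it implies
$$X^+(j)+\|F_{\mathbf x(j)}\|_{L^2[0,\ell]}\le CK.\tag{11}$$

Let $\iota_j=\int_{j-1}^jX^-$, so that $\iota_j\le\Theta_j$. Let $\iota^*$ be the sum of $\iota_j$ over the non-low $j\le t$. Put $H_j=\sum_{1\le i\le j}e^{-\kappa(j-i)}\Theta_i$.

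Suppose $j$ is not low and $X(v)<0$ at some $v\in[j-1,j]$. Then (7) gives $K<W(j)+\Theta_j\le|Y(v)|+CH_j$. Hence $X^-(v)\le|Y(v)|(|Y(v)|+CH_j)/K$. For every $L>0$ it follows that
$$\iota_j\le\Theta_j\min\{1,CH_j/K\}\le(\Theta_j-L)^++CLH_j/K .$$
For $K\ge CL$, summation gives $\iota^*\le2\sum_{j\le t}(\Theta_j-L)^++CL^2t/K$.

By (10), expanding over subsets,
$$\mathbb E\exp\Big(\beta\sum_{j\le t}(\Theta_j-L)^+\Big)\le(1+C_\beta e^{-\beta L})^t\le2^t$$
for a suitable $L$. Now fix $K\ge CL$ with $CL^2/K\le\varepsilon/2$. Markov's inequality gives
$$\mathbb P(\iota^*>\varepsilon t)\le e^{-\mu t}.\tag{12}$$

**Step 3: starting from a low time.** Let $r(u)$ be the time from $u$ to the next renewal epoch. Once the first epoch has occurred, $r(u)$ has density at most $2h\bar G$. In particular $\mathbb E[e^{\mu'r(u)}\mid r(0)]\le Ce^{\mu'r(0)}$.

We claim that for $n\ge n(K,\ell)$, every initial state satisfying (11), every $r(0)=r$ and every $u\le\ell$,
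$$\mathbb E\big[e^{\mu'(u+r(u))};\ X\ge0\text{ at all epochs in }(0,u]\big]\le C_Ke^{\mu'r}.\tag{13}$$
If $r>u$, then $u+r(u)=r$ and this is trivial.

Otherwise, take any sequence of such data with $n\to\infty$. Let $F_n$ be the initial profiles, set to zero beyond $\ell$. By Lemma 4 and Skorokhod representation we may assume that
$$X-\Phi[F_n+\Xi^{\rm new}-B]\to0\quad\text{in }L^1[0,\ell].$$
Take $\delta$ from Lemma 6 for the exponent $\mu'$. By the intensity bound, with probability tending to one the difference is smaller than $\delta$ at all epochs in $(r,\ell]$. On the event in (13) we then have $u+r(u)\le r+\tau'$. The variables $e^{\mu'(u+r(u)-r)}$ are uniformly integrable, so Lemma 6 proves (13).

**Step 4: decomposition.** Put $u_0=0$. Let $s_i$ be the first low time in $(u_{i-1},t]$, and let $u_i$ be the last low time in $[s_i,(s_i+\ell)\wedge t]$. This produces $J\le t/\ell+1$ pairs; put $s_{J+1}=t$. Call the list of these times the *pattern*. For large $\ell$ there are at most $C_\ell e^{\varepsilon t}$ patterns.

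Fix a pattern, so that its times are deterministic. Put $\mathcal S=\bigcup_{i=0}^J(u_i,s_{i+1}]$. When this pattern occurs, $W(u_i)\le K$ and the only low times in $\mathcal S$ are $s_1,\dots,s_J$. Since $W\ge0$ and $W'=Y+X^-$,
$$\int_{\mathcal S}Y\ge-\iota^*-2JK .$$
On the other hand,
$$\int_{\mathcal S}Y\le-B_n|\mathcal S|+\mathcal N(x1_{\mathcal S}(s))+\mathcal N(f),\qquad f(s,x)=|\mathcal S\cap[s,s+x)|-x1_{\mathcal S}(s).$$
Here $|f|\le x$, and $f=0$ unless $[s,s+x]$ contains an endpoint of $\mathcal S$. So Lemma 3 gives
$$\mathbb P(\mathcal N(f)>\varepsilon t)\le C_\beta^{J+1}e^{-\beta\varepsilon t}.$$

Let $\theta=b/\sqrt n$. The likelihood ratio of $\mathbb P^b$ to $\mathbb P$ over an interval $(u,v]$, in the filtration $\mathcal F$, has logarithm
$$b\,\mathcal N(x1_{(u,v]}(s))+(Q(v)-Q(u))(\log M(\theta)-\theta)-\lambda(M(\theta)-1-\theta)(v-u).$$
Let $L_i$ be this ratio over $(u_i,s_{i+1}]$. We have $0\le\log M(\theta)-\theta=O(1/n)$, and $Q(u_i)\le CK\sqrt n$ when the pattern occurs. By Lemma 5,
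$$bB_n-\lambda(M(\theta)-1-\theta)\to B^2/(2m_2)>\mu'.$$
Therefore, on the event $\mathcal E$ that the pattern occurs, $\iota^*\le\varepsilon t$ and $\mathcal N(f)\le\varepsilon t$,
$$\sum_i\log L_i\ge\mu'|\mathcal S|-2b\varepsilon t-C_KJ .$$

Let $\mathcal E_i$ be the event that $s_i$ is low and $X\ge0$ at all epochs in $(s_i,u_i]$. Then
$$\mathbb P(\bar\tau>t,\mathcal E)\le e^{-\mu't+2b\varepsilon t+C_KJ}\;\mathbb E\Big[e^{\mu'r(t)}\prod_{i=0}^JL_i\prod_{i=1}^Je^{\mu'(u_i-s_i)}1_{\mathcal E_i}\Big].$$
Condition backwards in time. Each $L_i$ has conditional mean one and is independent of the renewal process, and (13) handles the other stretches. The expectation is thus at most $C_K^{J+1}\mathbb Ee^{\mu'S_e}$.

Choose $\ell$ so large that all the factors exponential in $J$ together are at most $Ce^{\varepsilon t}$. Summing over patterns and using (12),
$$\mathbb P(\bar\tau>t)\le e^{-\mu t}+Ce^{2\varepsilon t}\big(e^{-\beta\varepsilon t}+e^{-\mu't+2b\varepsilon t}\big)\le Ce^{-\mu t}.\qquad∎$$

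## 6. The exact exponent for small $B$

**Proposition 8.** There are $B_0>0$ and $n_0$ such that, for $n\ge n_0$ and $0<B\le B_0$,
$$p(\xi,v,t)\le C_n\,e^{4\kappa\Sigma}\,e^{-\eta_nt},\qquad\Sigma:=v+\sum_{r\in\xi}r .$$

*Proof.* We tilt the queue to critical load. Idleness then earns a small exponential reward, but it also carries a fixed risk of ending the tagged busy period. We show that the risk dominates.

Take $B\le1$. Constants below do not depend on $B$ or on the initial state. For large $n$, the maximiser $b/\sqrt n$ of $\psi$ solves $\lambda M'=n$. Since $M'(\theta)\ge1+m_2\theta$ for $\theta\ge0$, we have $0<b\le2B$. Put
$$Z(t)=\frac{\text{work arriving in }(0,t]-nt}{\sqrt n},\qquad V(t)=\frac{\text{unfinished work}-\lambda m_2/2}{\sqrt n},\qquad I(t)=\int_0^tX^- .$$
Then $V=V(0)+Z+I$. In the filtration that reveals service times on arrival, $\mathbb P^c$ has density $e^{cZ(t)+\psi(c/\sqrt n)t}$. Under $\mathbb P^b$, the process $Z$ is a martingale. With $w_t=e^{bI(t)}1_{\{\tau>t\}}$,
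$$\mathbb P(\tau>t)=e^{-\eta_nt+bV(0)}\,\mathbb E^b[w_te^{-bV(t)}].\tag{14}$$

Let $r(t)$ be the tagged server's residual time, and define
$$H(t)=1+|Y(t)|+\int_0^te^{-\kappa(t-s)}|Y(s)|\,ds+\Big|\int_0^\infty P_t\Big|+\int_0^\infty e^{-u}|P_t(u)|\,du+r(t).$$
By (6), $V$ minus the scaled work of waiting customers equals $\int P_t+W-X^+$. By (7), this is at most $C_1H$ in absolute value, where $C_1$ depends only on $G$. Hence
$$V\ge-C_1H,\qquad X^-\le H\,1_{\{V\le C_1H\}}.\tag{15}$$

Put $c_0=(3+2/\kappa)^{-1}$. For $b\le a\le1$, the number $\Lambda=\eta_n-\psi((b-a)/\sqrt n)$ lies between $a^2/C$ and $Ca^2$. Fix $a$ so small that $aC_1\le c_0/2$ and $\Lambda\le\kappa/2$, and require $2B_0\le a$.

For a finite horizon $T$ and a process $f$, define
$$\nu(f)=\mathbb E^b\int_0^Tw_te^{-aV(t)}f(t)\,dt,\qquad\mathcal U=\nu(1),\qquad\mathcal K=\mathbb E^be^{bI(\tau\wedge T)} .$$
Both $\mathcal U$ and $\mathcal K$ are finite. Changing measure,
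$$\nu(f)=e^{-aV(0)}\int_0^Te^{\Lambda t}\,\mathbb E^{b-a}[k_tf(t)]\,dt,\qquad k_t=e^{-(a-b)I(t)}1_{\{\tau>t\}}.\tag{16}$$
The weight $k_t$ is $\mathcal F_t$-measurable and nonincreasing.

**Step 1: $H$ has an exponential moment under $\nu$.** We show that
$$\nu(e^{c_0H})\le C(\mathcal U+R_0),\qquad R_0=C_ne^{3\kappa\Sigma}\ge1.\tag{17}$$
Put $z(t)=\mathbb E^{b-a}k_t$, with $z(t)=1$ for $t<0$.

Suppose $|f(s,x)|\le(1+x)1_{\{0<s\le t<s+x\}}$, and let $\mathcal N_m=\mathcal N(f1_{\{s>t-m\}})$. Telescoping gives
$$e^{|\mathcal N(f)|}\le1+\sum_{m\ge1}|\mathcal N_m-\mathcal N_{m-1}|\,e^{|\mathcal N_m|}.$$
Apply Lemma 3 conditionally on $\mathcal F_{(t-m)^+}$. It bounds the mean of $e^{2|\mathcal N_m|}$ by $C$. Through $y^2\le2(\cosh y-1)$, it bounds the mean of $(\mathcal N_m-\mathcal N_{m-1})^2$ by $Ce^{-4\kappa m}$. Since $k_t\le k_{(t-m)^+}$, Cauchy–Schwarz gives
$$\mathbb E^{b-a}[k_te^{|\mathcal N(f)|}]\le C\sum_{m\ge0}e^{-2\kappa m}z(t-m).$$

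The same bound holds for $e^{\kappa r(t)}$ when $t\ge v$. Indeed, the tagged server starts a conditionally bounded expected number of jobs in $(t-m,t-m+1]$, and each contributes at most $\mathbb E^{b-a}[e^{\kappa S};S>m-1]$.

Now bound $H\le H^{\rm init}+H^{\rm noise}$. The deterministic term $H^{\rm init}$ collects the contributions of the constant 1, of $B$, of $F_{\mathbf x(0)}$, and of the initial tagged job. The term $H^{\rm noise}$ is a mixture, of total mass at most $1/c_0$, of $\kappa r(t)1_{\{t\ge v\}}$ and of variables $|\mathcal N(f)|$ of the above form at times up to $t$. Jensen's inequality and the monotonicity of $k$ give
$$\mathbb E^{b-a}[k_te^{c_0H^{\rm noise}(t)}]\le C\sum_{m\ge0}e^{-\kappa m}z(t-m).$$
Also $H^{\rm init}\le C\sqrt n+2\Sigma$ always, and $H^{\rm init}(t)\le C$ for $t\ge\Sigma+C\log n$. Insert these bounds in (16), and use
$$\int_0^Te^{\Lambda t}z(t-m)\,dt\le e^{\Lambda m}\Big(\int_0^Te^{\Lambda t}z(t)\,dt+\frac1\Lambda\Big).$$
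Since $\Lambda\le\kappa/2$, $c_0\le\kappa$ and $e^{-aV(0)}\le C_n$, this proves (17).

**Step 2: the reward.** By (15), $X^-\le e^{-aV}He^{aC_1H}\le Ce^{-aV}e^{c_0H}$. Therefore
$$\mathcal K=1+b\,\mathbb E^b\int_0^Tw_tX^-(t)\,dt\le1+Cb(\mathcal U+R_0).\tag{18}$$

**Step 3: the risk.** For $K\ge1$, let $\mathcal G_t=\{H(t)\le K,\ X^+(t)\le4C_1K\}$ and $\ell=K+4$. We claim that for $n\ge n(K)$,
$$\mathbb P^b(\tau\le t+\ell\mid\mathcal F_t)\ge1/C_K\quad\text{on }\mathcal G_t\cap\{\tau>t\}.$$

Restart time at $t$. By (6) and (7), the initial profile $F$ has $\|F\|_{L^1[0,\ell]}\le C_K$. The tagged residual time is at most $K$.

Let $\mathbb P'$ be $\mathbb P^b$ with $\lambda$ replaced by $\lambda-D\sqrt n$, and let $\Xi'$ be the noise centred at this rate. By (8),
$$X(s)\le\Phi[F-B+\Xi'](s)-D\int_0^s\bar G .$$
By Lemma 3, the first term on the right has expected $L^1[0,\ell]$ norm at most $C_K$, independently of $D$. So we can fix $D=D(K)$ such that, under $\mathbb P'$, the expected time in $[0,\ell]$ with $X>0$ is at most $1/(4h)$.

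A positive tilt does not increase the hazard rate. Hence the probability that the tagged server completes a non-initial job by time $\ell$ while somebody waits is at most $1/4$. The tilted mean service time is at most 2, so the tagged server's next service time is at most 4 with probability at least $1/2$. Thus $\mathbb P'(\tau\le\ell)\ge1/4$.

On $[0,\ell]$, the density $d\mathbb P'/d\mathbb P^b$ has second moment at most $e^{CD^2\ell}$. Cauchy–Schwarz proves the claim.

On $\mathcal G_t$ we have $e^{-aV}\le C_K$ by (15). The claim therefore gives
$$\nu(1_{\mathcal G})\le C_K\,\mathbb E^b\int_0^Te^{bI(t)}1_{\{t<\tau\le t+\ell\}}\,dt\le C_K\mathcal K.\tag{19}$$

**Step 4: closing the estimates.** Take $\phi\ge0$, bounded together with its first two derivatives, with $\phi(y)=e^{-ay}$ for $y\ge0$. Let $\mathcal A$ be the generator of $Z$ under $\mathbb P^b$. Since $Z$ is centred with bounded variance rate, $|\mathcal A\phi|\le C$. Since $Z$ has no negative jumps, $\mathcal A\phi(y)=\Lambda e^{-ay}$ for $y\ge0$.

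Dynkin's formula for $e^{bI}\phi(V)$, stopped at $\tau\wedge T$, gives
$$\mathbb E^b\int_0^Tw_t\big(\mathcal A\phi(V)+\phi'(V)X^-\big)\,dt\le C\mathcal K .$$
With $|\phi'(y)|\le Ce^{-ay}$ and (15), this implies
$$\mathcal U\le C\mathcal K+C\,\nu(H1_{\{V\le C_1H\}}).$$

Split the last term into three parts.

- By (17), we can fix $K$ so that the part with $H>K$ is at most $(\mathcal U+R_0)/4$.
- Suppose $H\le K$ and $X^+>4C_1K$. Then $V\le C_1K$ requires more than $4C_1K\sqrt n$ waiting customers to have total work at most $2C_1K\sqrt n$. By Chebyshev's inequality this has $\mathbb P^{b-a}$-probability $o(1)$ given $\mathcal F_t$, uniformly. By (16), this part is at most $\mathcal U/4$ for $n\ge n_0$.
- The remaining part is at most $C\mathcal K$, by (19).

Thus $\mathcal U\le C(\mathcal K+R_0)$. If $B_0$ is small enough, this and (18) give $\mathcal K+\mathcal U\le CR_0$, uniformly in $T$.

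Finally, $e^{-bV}\le1+e^{-aV}$. Integrating (14) over $[T-1,T]$ gives
$$\mathbb P(\tau>T)\le Ce^{-\eta_nT+bV(0)}(\mathcal K+\mathcal U).$$
As $bV(0)\le\kappa\Sigma$ for large $n$, the proposition follows. ∎

## 7. Upper bounds on the rate

**Proposition 9.** For large $n$, uniformly over bounded $B>0$, we have $\gamma_n\le\eta_n$. For every $B>0$, $\limsup_n\gamma_n(B)\le\chi(B)$.

*Proof.* Counting customers who arrived before time 0 in the stationary queue gives $d_n(t)\ge\lambda\bar G_e(t)$. So $\gamma_n\le\alpha$.

With some probability $c_n>0$, the queue started empty contains at time 1 a job with residual time above 2. By monotonicity,
$$d_n(t)\ge\mathbb E[N_0(t+1)-N_0(t)]\ge c_n\,\mathbb E[N^{\{2\}}(t)-N^\emptyset(t)].$$
By (4), we therefore have $\gamma_n\le\mu$ whenever
$$\mathbb E\sum_ke^{\mu T_k}1_{\{T_k\le\tau(\emptyset,v)\}}=\infty\quad\text{for all }v\in(1,2).\tag{20}$$

**The first bound.** Take $\theta=c/\sqrt n$ slightly above the maximiser of $\psi$, so that $\lambda M'(\theta)>n$. Under $\mathbb P^c$, while all servers are busy, $Q$ moves as a Poisson process minus $n$ renewal processes, with positive drift. Also $Q(1)$ is arbitrarily large with positive probability. Hence $\mathbb P^c(\tau=\infty)>0$.

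Since $cZ(t)/t\to-\theta\psi'(\theta)$ under $\mathbb P^c$, changing measure gives
$$\mathbb P(\tau>t)\ge\exp\{-(\psi(\theta)-\theta\psi'(\theta))t-o(t)\}.$$
Letting $\theta$ decrease to the maximiser proves (20) for every $\mu>\eta_n$.

**The second bound.** Since $\gamma_n\le\alpha$, it suffices to prove (20) for $\chi(B)<\mu<\alpha$ and large $n$. By Lemma 5(i) and monotone convergence, there are $k,R,\delta,L$ such that, in the Gaussian model,
$$(1-e^{-L})^k\,\mathbb E[e^{\mu T_k};\ S_1,\dots,S_k>\delta,\ \tau_B^R>T_k]>1.\tag{21}$$
Take $n$ so large that $L/\lambda<\delta\wedge1$, and restrict to tagged service times above $\delta$. Set
$$\pi_i=\mathbb P\big(N'_\Gamma(T_l)\ge n-1\text{ for }ik<l\le(i+1)k\ \big|\ T\big).$$
This is positive and depends only on $T_0,\dots,T_{(i+1)k}$. The events involved are increasing in the Poisson input. So Lemma 2(ii) and the Harris inequality give
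$$\mathbb P(\tau>T_{jk}\mid T)\ge c_{n,v}\prod_{i<j}(1-e^{-L})^k\pi_i,\qquad c_{n,v}>0 .$$

Consider a block with $ik\delta\ge n$. We can only decrease $\pi_i$ by serving on arrival all customers who come before $T_{ik}-R$, and keeping the $n-1$ largest residual times at that moment. Before truncation, these residual times form a Poisson process. Because the suppressed intervals are $\delta$-spaced, the mean number above $u$ is $\lambda\bar G_e(u)-O(1)$, uniformly in $u$ and in the earlier epochs.

By the Poisson central limit theorem, the initial profile converges to $\Xi^{\rm old}$, locally in $L^1$ and at fixed positive times. The truncation does not matter: it changes the profile by a tight amount on an interval whose length tends to zero in probability.

Now fix the block's own service times $S_1,\dots,S_k$. Lemma 4 and the continuity of $\Phi$ show that, along any sequence of choices of $i$ and of the earlier epochs,
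$$\liminf_n\pi_i\ge\mathbb P\big(X_B^R(S_1+\dots+S_l)>0\text{ for }1\le l\le k\ \big|\ S_1,\dots,S_k\big).$$
By Fatou's lemma and (21), for large $n$ every such block satisfies
$$\mathbb E\big[(1-e^{-L})^k\,e^{\mu(T_{(i+1)k}-T_{ik})}\pi_i;\ \text{its service times exceed }\delta\ \big|\ T_0,\dots,T_{ik}\big]\ge1 .$$
Only finitely many blocks have $ik\delta<n$. Hence $\mathbb E[e^{\mu T_{jk}};\tau>T_{jk}]$ is bounded away from zero in $j$, which proves (20). ∎

## 8. Proof of the theorem

We compare $N_j(t)$ with $N^\Pi(t)$, and $N^\Pi(t)$ with $N(\infty)$.

**From $\Pi$ to stationarity.** Use a two-sided Poisson input. Serve on arrival the customers who come by time $-t$, and apply (2) to the rest. The number present at time 0 has the law of $N^\Pi(t)$. It increases with $t$, and it lies between the queue started empty at $-t$ and the stationary queue. So it increases to $N(\infty)$.

As $-t$ passes an arrival, that customer is delayed by the $n$th largest residual time it finds. Let $\omega$ be the $n$th largest point of $\Pi$, or 0 if there is none. The Mecke formula gives
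$$d_W(N^\Pi(t),N(\infty))=\lambda\int_t^\infty\mathbb E[N^{\Pi+(S+\omega)}(u)-N^{\Pi+S}(u)]\,du .$$
By (A), $\mathbb P(S\le v<S+\omega\mid\Pi)\le(e^{h\omega}-1)\bar G(v)$. So (3) yields
$$d_W(N^\Pi(t),N(\infty))\le\lambda\int_t^\infty\mathbb E\big[(e^{h\omega}-1)\big(\bar G(u)+h\,p(\Pi,S_e,u)\big)\big]\,du.\tag{22}$$

The event $\{\omega>v\}$ says that a Poisson variable of mean at most $n\bar G_e(v)$ is at least $n$. Chernoff's bound gives $\mathbb P(\omega>v)\le e^{-n\min(v,v^2)/C}$. Hence $\|e^{h\omega}-1\|_k=O(n^{-1/2})$ for each fixed $k$.

**From $j$ customers to $\Pi$.** Let $\xi_i$ consist of the first $i$ terms of an i.i.d. sequence distributed as $S_e$. Realise $\Pi$ as $\xi_{|\Pi|}$, with $|\Pi|$ an independent Poisson variable of mean $\lambda$. By (3),
$$\mathbb E|N^{\xi_j}(t)-N^\Pi(t)|\le\sum_{i<j}\mathbb P(|\Pi|\le i)\Delta_i+\sum_{i\ge j}\mathbb P(|\Pi|>i)\Delta_i,\tag{23}$$
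where
$$\Delta_i=\bar G_e(t)+h\,\mathbb E\Big[\frac{\bar G_e(S_e)}{\bar G(S_e)}\,p(\xi_i,S_e,t)\Big].$$
The ratio $\bar G_e(v)/\bar G(v)$ equals $\mathbb E[S-v\mid S>v]$. By Jensen's inequality, it has all moments when $v=S_e$.

**Part (d).** Apply Proposition 7 with $n-1$ servers. For every $\mu'<\chi(B)$ and large $n$, it gives $\mathbb E\bar p(\Pi,S_e,t)\le Ce^{-\mu't}$. Take $\mu'>\mu>0$. By Lemma 2(i) and Hölder's inequality, the right side of (22) is at most $C\sqrt n\,e^{-\mu t}$.

Let $\bar\Delta_i$ be $\Delta_i$ with $\bar p$ in place of $p$. It increases with $i$, so (23) is at most
$$\frac{\mathbb E(n-|\Pi|)^+}{\mathbb P(|\Pi|\ge n)}\,\mathbb E\bar\Delta_{|\Pi|}+\mathbb E\big[(|\Pi|-j)^+\bar\Delta_{|\Pi|}\big].$$
The probability $\mathbb P(|\Pi|\ge n)$ is bounded below. By Hölder's inequality the expression is at most $C(\sqrt n+n-j)e^{-\mu t}$. This proves (d) for $0<\mu<\chi(B)$, which suffices because $\chi(B)>0$, as shown below.

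**The limit in (a).** The case $j=0$ gives $\liminf_n\gamma_n\ge\chi(B)$. Proposition 9 gives the reverse inequality.

**Part (c).** Decrease $B_0$ so that $\eta_n\le\kappa$. Insert Proposition 8 in (22), and in (23) with $j=0$. We have $\omega\le n^{-1}\sum_{r\in\Pi}r$, and both $S_e$ and $\sum_{r\in\Pi}r$ have exponential moments of order $10\kappa$. So (22) is at most $C_ne^{-\eta_nt}$. Also $\Delta_i\le C_nC^ie^{-\eta_nt}$, which is summable against the Poisson tail in (23). Thus $d_n(t)\le C_ne^{-\eta_nt}$, and Proposition 9 gives $\gamma_n=\eta_n$.

**Part (b) and positivity.** By (c) and the limit in (a), the function $B^2/(2m_2)-\chi(B)$ vanishes on $(0,B_0]$. By Lemma 5 it is continuous, convex and nonnegative on $(0,\infty)$. Since $\chi\le\alpha$, it is positive for $B>\sqrt{2\alpha m_2}$. Its zero set in $(0,\infty)$ is therefore an interval $(0,B_G^*]$ with $B_0\le B_G^*\le\sqrt{2\alpha m_2}$. Finally, $\chi$ is nondecreasing, so $\chi(B)>0$ for all $B>0$. ∎

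## References

1. R. Aghajani and K. Ramanan, The limit of stationary distributions of many-server queues in the Halfin–Whitt regime, arXiv:1610.01118.
2. A. Arapostathis, H. Hmedi and G. Pang, On uniform exponential ergodicity of Markovian multiclass many-server queues in the Halfin–Whitt regime, arXiv:1812.03528.
3. A. Arapostathis, G. Pang and N. Sandrić, Ergodicity of a Lévy-driven SDE arising from multiclass many-server queues, arXiv:1707.09674.
4. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
5. A. B. Dieker and X. Gao, Positive recurrence of piecewise Ornstein–Uhlenbeck processes and common quadratic Lyapunov functions, *Ann. Appl. Probab.* 23 (2013).
6. E. A. van Doorn, *Stochastic Monotonicity and Queueing Applications of Birth-Death Processes*, Springer, 1981.
7. D. Gamarnik and D. A. Goldberg, On the rate of convergence to stationarity of the M/M/N queue in the Halfin–Whitt regime, *Ann. Appl. Probab.* 23 (2013), 1879–1912.
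8. I. Gurvich, Diffusion models and steady-state approximations for exponentially ergodic Markovian queues, arXiv:1409.3393.
9. E. V. Krichagina and A. A. Puhalskii, A heavy-traffic analysis of a closed queueing system with a GI/∞ service center, *Queueing Systems* 25 (1997).
10. G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.
11. J. S. H. van Leeuwaarden and C. Knessl, Transient behavior of the Halfin–Whitt diffusion, *Stochastic Process. Appl.* 121 (2011), 1524–1545; Spectral gap of the Erlang A model in the Halfin–Whitt regime, *Stochastic Systems* 2 (2012), 149–207.
12. H. H. Nguyen, S. M. Varma and S. T. Maguluri, Finite-time behavior of Erlang-C model: mixing time, mean queue length and tail bounds, arXiv:2504.02207.
13. L. D. Pitt, Positively correlated normal variables are associated, *Ann. Probab.* 10 (1982).
14. Y. Qu, J. Blanchet and P. Glynn, Computable bounds on convergence of Markov chains in Wasserstein distance via contractive drift, arXiv:2308.10341.
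15. J. Reed, The G/GI/N queue in the Halfin–Whitt regime, *Ann. Appl. Probab.* 19 (2009).
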